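\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathbb{O}}\newcommand{\tO}{\widetilde{\mathbb{O}}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fh}{\mathfrak{h}}\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fX}{\mathfrak{X}}\newcommand{\cA}{\mathcal{A}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\codim}{codim}

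\title[Maximal ideals attached to nilpotent covers]{Maximal Ideals Attached to Nilpotent Covers:\\ All Quantization Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantizations of a nilpotent cover for a complex reductive group depend on a parameter $\lambda$, and each determines a primitive ideal $I_\lambda$ in the enveloping algebra. Mason-Brown and Matvieievskyi proved that the unipotent ideal $I_0$ is maximal. We determine all $\lambda$ for which $I_\lambda$ is maximal. The answer is a single formula, valid for every group and every cover: a sum of values of a Goldie rank polynomial must vanish. We deduce that maximality can be tested in corank one, and we find the largest connected region of real parameters around $0$ on which it holds. For classical groups, including spin groups, we evaluate the sum in closed form.
\end{abstract}

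\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected complex reductive group with Cartan subalgebra $\fh\subset\fg$ and root system $\Delta$. Let $\tO$ be a finite connected $G$-equivariant cover of a nilpotent co-adjoint orbit $\OO$. Losev, Mason-Brown and Matvieievskyi \cite{LMBM} attach to $\tO$ a \emph{unipotent ideal} $I_0(\tO)\subset U(\fg)$. The following theorem confirms a conjecture of Vogan \cite[Conj 9.18]{Vo}. It is due to \cite{LMBM} for linear classical groups and to Mason-Brown and Matvieievskyi in general.

\begin{theorem}[\cite{MBM}]\label{thm:MBM}
The ideal $I_0(\tO)$ is maximal.
\end{theorem}

The unipotent ideal is one member of a family. The cover $\tO$ is birationally induced from a birationally rigid cover $\tO_L$ for a Levi subgroup $L$. Each $\lambda\in\fX(\fl):=(\fl/[\fl,\fl])^*$ gives a Hamiltonian quantization $\cA_\lambda$ of $\CC[\tO]$, and every Hamiltonian quantization arises in this way. We put
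$$I_\lambda(\tO):=\ker(U(\fg)\to\cA_\lambda).$$
For $\tO=\OO$ these are the ideals in Losev's version of the orbit method \cite{Lo}. In this paper, we extend Theorem \ref{thm:MBM} from the point $\lambda=0$ to an exact criterion on the whole parameter space.

Let $\gamma_0\in\fh^*$ represent the infinitesimal character of $I_0(\tO_L)\subset U(\fl)$, and let $p$ be the Goldie rank polynomial of this ideal.

\begin{theorem}[See Theorem \ref{thm:main} below]\label{thm:introA}
For every $\lambda\in\fX(\fl)$, the number
$$\delta(\lambda):=\frac{1}{p(\gamma_0)}\sum_{\substack{\beta\in\Delta\setminus\Delta_L\\ \langle\gamma_0+\lambda,\beta^\vee\rangle\in\ZZ_{>0}}}p\big(s_\beta(\gamma_0+\lambda)\big)$$
is a nonnegative integer. The ideal $I_\lambda(\tO)$ is maximal if and only if $\delta(\lambda)=0$.
\end{theorem}

The terms of this sum can have either sign, and they do cancel (Example \ref{ex:G2}). They can, however, be grouped into nonnegative blocks. There is one block for each element of the set $\cM$ of Levi subgroups $M\supset L$ whose semisimple rank is one more than that of $L$. Each $M\in\cM$ determines a linear function $x_M$ on $\fX(\fl)$.

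\begin{theorem}[See Theorem \ref{thm:locus} and Corollary \ref{cor:polytope} below]\label{thm:introB}
For each $M\in\cM$ there is an explicit set $\Sigma_M\subset\QQ\setminus\{0\}$, obtained from a nonempty finite union of cosets of $\ZZ$ by deleting finitely many points, such that
$$I_\lambda(\tO)\text{ is maximal}\iff x_M(\lambda)\notin\Sigma_M\text{ for all }M\in\cM.$$
In particular, $I_\lambda(\tO)$ is maximal whenever $\operatorname{Re}\lambda$ lies in an explicit open convex polyhedron $\cP\ni0$. It is not maximal at any boundary point of $\cP$.
\end{theorem}

In Section \ref{sec:classical} we compute $\delta(\lambda)$ in closed form for all covers in classical types. In Section \ref{sec:exceptional} we treat $G_2$ and two non-Richardson orbits in $E_7$ and $E_8$. Section \ref{sec:unitary} gives an application to unitary representations.

We now describe the relation to earlier work. For a single parameter, maximality can be decided by the algorithm of Barbasch and Vogan \cite{BV85}, which computes the associated variety of a maximal ideal. This is how Theorem \ref{thm:MBM} is proved in \cite{LMBM} and \cite{MBM}. The dimension produced by the algorithm is hard to follow as $\lambda$ varies. Our main step is to replace it by a different invariant, the \emph{defect}, which has the same vanishing locus but is a sum over roots. The tools are Joseph's Goldie rank polynomials \cite{Jo} and Lusztig's theory of cells. The shape of the sum is modelled on Jantzen's sum formula \cite{Ja}, which gives a criterion for generalized Verma modules. Reduction to corank one goes back to Speh and Vogan \cite{SV}. For classical groups, irreducibility results closely related to Proposition \ref{prop:classical} appear in Barbasch's classification of the unitary dual \cite{Ba}.

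Theorem \ref{thm:MBM} is an input to our arguments, and we do not reprove it. It is conjectured in \cite{LMBM} that the canonical quantization of \emph{every} conical symplectic singularity is simple. We have not been able to prove that conjecture, and all results below concern nilpotent covers.

\section{Special representations and primitive ideals}

In this section, we state the known results that we will use.

\subsection{Representations of Weyl groups}

Let $W$ be a Weyl group acting on a vector space $V$, possibly with fixed vectors. For an irreducible representation $\sigma$, let $a(\sigma)$ be Lusztig's $a$-invariant. Let $\kappa(\sigma)$ be the scalar by which the sum of all reflections acts on $\sigma$. The families of irreducible representations correspond to the two-sided cells. They are ordered by $\leq_{LR}$, with $\sgn$ at the bottom.

The following facts can be found in \cite[Chps 4, 5]{Lu84}, \cite[Chps 14, 15]{Lu03} and \cite[Secs 5.2, 9.4]{GP}.

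\begin{itemize}
\item[(W1)] Each family contains exactly one special representation. On a family, $a$ is constant and equals Lusztig's function $\mathbf a$ on the corresponding cell. If $\sigma\leq_{LR}\tau$ then $a(\sigma)\geq a(\tau)$, with equality only if the families coincide. Tensoring with $\sgn$ permutes the families and reverses their order. On cells, it corresponds to multiplication by the longest element.
\item[(W2)] $a(\sigma\otimes\sgn)=a(\sigma)+\kappa(\sigma)$.
\item[(W3)] Let $W'\subset W$ be parabolic. Then $j_{W'}^W(\sgn)$ is the special representation of the cell containing the longest element of $W'$. Its $a$-invariant is the number of reflections in $W'$. Every constituent $\tau$ of $\Ind_{W'}^W\sgn$ satisfies $\tau\leq_{LR}j_{W'}^W(\sgn)$.
\item[(W4)] A special representation $\sigma$ first occurs in $\CC[V]$ in degree $a(\sigma)$, with multiplicity one. We call the nonzero elements of this copy \emph{special polynomials}. They are invariant under translation by $V^W$. A special polynomial for a parabolic subgroup of $W$ is a special polynomial for $W$.
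\item[(W5)] The function $\mathbf a$ of a standard parabolic subgroup is the restriction of that of $W$. If $y\leq_Ly'$ then $\mathbf a(y)\geq\mathbf a(y')$. In case of equality, $y$ and $y'$ have the same right descent set.
\end{itemize}

\subsection{Primitive ideals}

For $\gamma\in\fh^*$, let $W_\gamma$ be the Weyl group of the integral root system $\{\beta\in\Delta\mid\langle\gamma,\beta^\vee\rangle\in\ZZ\}$. The stabilizer $W_{\gamma,0}$ of $\gamma$ is a parabolic subgroup of $W_\gamma$. Let $N(\gamma)$ be the number of reflections in $W_{\gamma,0}$. Let $\sigma_\gamma$ be the special representation in the family of
$$j_{W_{\gamma,0}}^{W_\gamma}(\sgn)\otimes\sgn .$$
We add a subscript $L$ or $M$ when these objects are formed in a Levi subgroup. Write $\cN$ for the nilpotent cone and $V(I)$ for the associated variety of an ideal $I$.

\begin{itemize}
\item[(P1)] Let $I$ be a primitive ideal with infinitesimal character $\gamma$. Its Goldie rank polynomial $p_I$, formed with respect to a positive system for which $\gamma$ is dominant, is a special polynomial for $W_\gamma$. It satisfies $p_I(\gamma)\neq0$ and $2\deg p_I=\codim(V(I),\cN)$. See \cite{Jo} and \cite{BV83}.
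\item[(P2)] There is a unique maximal ideal $I_{\max}(\gamma)$ with infinitesimal character $\gamma$. Its Goldie rank polynomial generates $\sigma_\gamma$. See \cite[Cor 5.30]{BV85} and \cite[Sec 2]{MY}.
\item[(P3)] A proper inclusion of primitive ideals strictly lowers the dimension of the associated variety \cite{BK}. Hence a primitive ideal $I$ with infinitesimal character $\gamma$ is maximal if and only if $\codim(V(I),\cN)=2a(\sigma_\gamma)$.
\end{itemize}

\subsection{Quantizations of nilpotent covers}

Fix $\tO$, $L$, $\tO_L$, $\gamma_0$ and $p$ as in the introduction, and regard $\fX(\fl)$ as a subspace of $\fh^*$. We use the following facts from \cite[Chps 6--8]{LMBM} and \cite{MBM}.

\begin{itemize}
\item[(Q1)] The ideal $I_\lambda(\tO)$ is primitive, with associated variety $\overline\OO$ and infinitesimal character $\gamma_\lambda:=\gamma_0+\lambda$.
\item[(Q2)] We have $\OO=\Ind_L^G\OO_L$, and therefore $\codim(\OO,\cN)=\codim(\OO_L,\cN_L)$.
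\item[(Q3)] The weight $\gamma_0$ lies in the rational span of $\Delta_L$.
\end{itemize}

\section{The defect}

In this section, we introduce a numerical test for maximality and show that it is additive.

\begin{definition}
Let $\gamma\in\fh^*$, and let $f$ be a special polynomial for $W_\gamma$ with $f(\gamma)\neq0$. The \emph{defect} of the pair $(\gamma,f)$ is
$$\delta_G(\gamma,f):=\deg f+\sum_{\substack{\beta\in\Delta\\ \langle\gamma,\beta^\vee\rangle\in\ZZ_{>0}}}\frac{f(s_\beta\gamma)}{f(\gamma)}.$$
\end{definition}

\begin{prop}\label{prop:defect}
Let $\sigma$ be the representation of $W_\gamma$ generated by $f$. Then
\begin{equation}\label{eq:defect}
\delta_G(\gamma,f)=a(\sigma\otimes\sgn)-N(\gamma).
\end{equation}
This integer is nonnegative, and the following are equivalent:
$$\text{\rm(i) }\delta_G(\gamma,f)=0,\qquad\text{\rm(ii) }\sigma\simeq\sigma_\gamma,\qquad\text{\rm(iii) }\deg f=a(\sigma_\gamma).$$
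\end{prop}

\begin{proof}
Apply the sum of all reflections in $W_\gamma$ to $f$, and evaluate at $\gamma$. This gives
$$\kappa(\sigma)f(\gamma)=\sum_sf(s\gamma).$$
The reflections fixing $\gamma$ contribute $N(\gamma)f(\gamma)$. Every other reflection in $W_\gamma$ equals $s_\beta$ for exactly one root $\beta$ with $\langle\gamma,\beta^\vee\rangle\in\ZZ_{>0}$. Since $\deg f=a(\sigma)$, we obtain
$$\delta_G(\gamma,f)=a(\sigma)+\kappa(\sigma)-N(\gamma).$$
By (W2), this is \eqref{eq:defect}.

The average of $f$ over $W_{\gamma,0}$ takes the value $f(\gamma)\neq0$ at $\gamma$. So $\sigma$ contains a nonzero $W_{\gamma,0}$-fixed vector. By Frobenius reciprocity, $\sigma\otimes\sgn$ occurs in $\Ind_{W_{\gamma,0}}^{W_\gamma}\sgn$. Now (W3) gives
\begin{equation}\label{eq:order}
\sigma\otimes\sgn\leq_{LR}j_{W_{\gamma,0}}^{W_\gamma}(\sgn).
\end{equation}
By (W1) and (W3), $a(\sigma\otimes\sgn)\geq N(\gamma)$, with equality exactly when the two sides of \eqref{eq:order} lie in one family. Since $\sigma$ is special, this happens exactly when $\sigma\simeq\sigma_\gamma$. This proves nonnegativity and the equivalence of (i) and (ii).

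Tensoring \eqref{eq:order} with $\sgn$ gives $\sigma_\gamma\leq_{LR}\sigma$. Both representations are special, so (W1) shows that (ii) and (iii) are equivalent.
\end{proof}

\begin{rmk}
By (P1) and (P3), it follows that an arbitrary primitive ideal $I$ with infinitesimal character $\gamma$ is maximal if and only if $\delta_G(\gamma,p_I)=0$.
\end{rmk}

\begin{prop}\label{prop:additive}
Let $L\subset G$ be any Levi subgroup containing the maximal torus, and define $\cM$ as in the introduction. Let $f$ be a special polynomial for $W_{L,\gamma}$ with $f(\gamma)\neq0$ and $\delta_L(\gamma,f)=0$. Then $f$ is special for $W_\gamma$ and for every $W_{M,\gamma}$, and
$$\delta_G(\gamma,f)=\sum_{\substack{\beta\in\Delta\setminus\Delta_L\\ \langle\gamma,\beta^\vee\rangle\in\ZZ_{>0}}}\frac{f(s_\beta\gamma)}{f(\gamma)}=\sum_{M\in\cM}\delta_M(\gamma,f).$$
\end{prop}

\begin{proof}
The integral roots in $\Delta_L$ are the integral roots lying in the span of $\Delta_L$. So $W_{L,\gamma}$ is parabolic in $W_\gamma$ and in each $W_{M,\gamma}$, and the first claim follows from (W4).

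In the definition of $\delta_G$, the term $\deg f$ and the terms with $\beta\in\Delta_L$ add up to $\delta_L(\gamma,f)=0$. This gives the first equality. The same holds with $M$ in place of $G$.

Finally, a root $\beta\notin\Delta_L$ belongs to exactly one $M\in\cM$, namely the one whose roots span the same space as $\Delta_L\cup\{\beta\}$. This gives the second equality.
\end{proof}

\section{Maximality of $I_\lambda(\tO)$}

We return to the nilpotent cover $\tO$.

\begin{theorem}\label{thm:main}
For every $\lambda\in\fX(\fl)$ we have
$$\delta(\lambda)=\delta_G(\gamma_\lambda,p)=\sum_{M\in\cM}\delta_M(\gamma_\lambda,p),$$
and every term on the right is a nonnegative integer. The ideal $I_\lambda(\tO)$ is maximal if and only if $\delta(\lambda)=0$.
\end{theorem}

\begin{proof}
Since $\lambda$ is fixed by $W_L$, the weights $\gamma_\lambda$ and $\gamma_0$ have the same integral roots and the same singular roots in $\Delta_L$. By (W4) and (P1), $p(\gamma_\lambda)=p(\gamma_0)\neq0$.

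Theorem \ref{thm:MBM}, applied to $L$, says that $I_0(\tO_L)$ is maximal. By (P2) and Proposition \ref{prop:defect}, $\delta_L(\gamma_\lambda,p)=0$. Propositions \ref{prop:defect} and \ref{prop:additive} now give the first assertion.

By (Q1), (Q2) and (P1),
$$\codim(V(I_\lambda(\tO)),\cN)=\codim(\OO_L,\cN_L)=2\deg p .$$
So by (P3), $I_\lambda(\tO)$ is maximal if and only if $\deg p=a(\sigma_{\gamma_\lambda})$. By Proposition \ref{prop:defect}, this is equivalent to $\delta_G(\gamma_\lambda,p)=0$.
\end{proof}

\subsection{The non-maximal locus}

Fix $M\in\cM$. Choose a simple system for $\Delta_M$ consisting of a simple system for $\Delta_L$ and one more root $\alpha$. Put $x_M(\lambda):=\langle\lambda,\alpha^\vee\rangle$. For $\beta\in\Delta_M$, let $k_\beta$ be the coefficient of $\alpha^\vee$ in $\beta^\vee$. Then
$$\langle\gamma_\lambda,\beta^\vee\rangle=\langle\gamma_0,\beta^\vee\rangle+k_\beta x_M(\lambda).$$
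For $x\in\CC$, define
\begin{align*}
R_M(x)&:=\{\beta\in\Delta_M\mid k_\beta>0,\ \langle\gamma_0,\beta^\vee\rangle+k_\beta x\in\ZZ\},\\
m_M(x)&:=\#\{\beta\in\Delta_M\mid k_\beta>0,\ \langle\gamma_0,\beta^\vee\rangle+k_\beta x=0\}.
\end{align*}
If $x_M(\lambda)=x$, then $W_{M,\gamma_\lambda}$ is generated by $W_{L,\gamma_0}$ and the reflections in the roots of $R_M(x)$. Let $\sigma_{M,x}$ be the representation of this group generated by $p$, and put
\begin{equation}\label{eq:r}
r_M(x):=a(\sigma_{M,x}\otimes\sgn)-N_L(\gamma_0).
\end{equation}
Both $R_M(x)$ and $r_M(x)$ depend only on $x$ modulo $\ZZ$.

We have $N_M(\gamma_\lambda)=N_L(\gamma_0)+m_M(x)$. So \eqref{eq:defect} gives
\begin{equation}\label{eq:rm}
\delta_M(\gamma_\lambda,p)=r_M(x)-m_M(x),\qquad x=x_M(\lambda).
\end{equation}
Each singular root contributes $1$ to the sum below, so comparison with Proposition \ref{prop:additive} also gives
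\begin{equation}\label{eq:rsum}
r_M(x)=\sum_{\beta\in R_M(x)}\frac{p(s_\beta\gamma_\lambda)}{p(\gamma_0)}.
\end{equation}

\begin{lemma}\label{lem:positive}
We have $r_M(x)>0$ if and only if $R_M(x)\neq\emptyset$.
\end{lemma}

\begin{proof}
If $R_M(x)$ is empty, then $r_M(x)=0$ by \eqref{eq:rsum}. Suppose it is not. The function $m_M$ has finite support, so after adding an integer to $x$ we may assume $m_M(x)=0$.

Choose $\lambda$ with $x_M(\lambda)=x$. Put $W'=W_{L,\gamma_0}$ and $W''=W_{M,\gamma_\lambda}$. The stabilizer of $\gamma_\lambda$ in $W''$ is contained in $W'$, and $W'$ is a proper parabolic subgroup of $W''$. Choose sets of simple reflections $J\subset S'\subsetneq S''$ for these three groups, with longest elements $w_J$, $w'$, $w''$. Put $y'=w'w_J$ and $y''=w''w_J$.

By (P2), (W1) and (W3),
$$\deg p=\mathbf a(y'),\qquad a(\sigma_{M,\gamma_\lambda})=\mathbf a(y'').$$
We have $y''=(w''w')y'$ with lengths adding, so $y''\leq_Ly'$. The right descent sets of $y'$ and $y''$ are $S'\setminus J$ and $S''\setminus J$, which are different. By (W5), $\mathbf a(y'')>\mathbf a(y')$.

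Proposition \ref{prop:defect} now gives $\delta_M(\gamma_\lambda,p)>0$. By \eqref{eq:rm}, this number equals $r_M(x)$.
\end{proof}

Define
$$\Sigma_M:=\{x\in\CC\mid m_M(x)<r_M(x)\}.$$

\begin{theorem}\label{thm:locus}
The following are true:
\begin{itemize}
\item[(i)] $I_\lambda(\tO)$ is maximal if and only if $x_M(\lambda)\notin\Sigma_M$ for every $M\in\cM$.
\item[(ii)] The set $\{x\mid R_M(x)\neq\emptyset\}$ is a nonempty finite union of cosets of $\ZZ$ in $\QQ$. The set $\Sigma_M$ is obtained from it by deleting the finitely many points at which $m_M(x)=r_M(x)$.
\item[(iii)] $0\notin\Sigma_M$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{thm:main} and \eqref{eq:rm}. The first sentence of (ii) follows from (Q3). The second follows from Lemma \ref{lem:positive}, the inequality $m_M\leq r_M$, and the finiteness of the support of $m_M$. Part (iii) follows from (i) and Theorem \ref{thm:MBM} for $G$.
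\end{proof}

Let $c_M^+$ be the smallest positive element of $\Sigma_M$, and let $c_M^-$ be its largest negative element. Both exist by (ii). Define
$$\cP:=\{\lambda\in\fX(\fl)\text{ real}\mid c_M^-<x_M(\lambda)<c_M^+\text{ for all }M\in\cM\}.$$

\begin{cor}\label{cor:polytope}
If $\operatorname{Re}\lambda\in\cP$, then $I_\lambda(\tO)$ is maximal and $\cA_\lambda$ is simple. If $\lambda$ lies on the boundary of $\cP$, then $I_\lambda(\tO)$ is not maximal. Thus $\cP$ is the connected component of $0$ in the set of real parameters with maximal ideal.
\end{cor}

\begin{proof}
Since $\Sigma_M$ consists of real numbers, the claims about ideals follow from Theorem \ref{thm:locus}.

The algebra $\cA_\lambda$ is a domain, finitely generated as a $U(\fg)$-module. Its quotient by a nonzero proper ideal would have smaller Gelfand--Kirillov dimension. The preimage of that ideal in $U(\fg)$ would then be proper and strictly larger than $I_\lambda(\tO)$, contradicting maximality.
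\end{proof}

\section{Classical groups}\label{sec:classical}

In this section, $\fg$ is simple and classical, and weights are written in standard coordinates.

A \emph{segment} is a set $\{z,z+1,\dots,z+k\}\subset\CC$. Let $[q]$ denote the segment with $q$ elements which is symmetric about $0$. For segments $S$ and $S'$, put
$$d(S,S'):=\begin{cases}\min(|S|,|S'|)-|S\cap S'|&\text{if }S-S'\subset\ZZ,\\0&\text{otherwise.}\end{cases}$$
So $d(S,S')=0$ if and only if the segments are nested or are incongruent modulo $\ZZ$.

The formulas for unipotent infinitesimal characters in \cite[Chp 8]{LMBM} and \cite[Sec 4.2]{MBM} show that $\gamma_0$ has the following shape, up to changes of sign in types $B$, $C$, $D$.
\begin{itemize}
\item[(a)] On a factor $\mathfrak{gl}(k)$ of $\fl$, it equals $\rho(\mathfrak{gl}(k))/n$ for a divisor $n$ of $k$. The corresponding coordinates of $\gamma_\lambda$ form $n$ pairwise incongruent segments.
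\item[(b)] On the orthogonal or symplectic factor, it consists of some segments $[k]+\frac14$ (only for spin groups) and a tuple $\nu$, which we call the \emph{core}. There is a partition $q$ such that the multiset $\{\pm\nu_i\}$, with one extra $0$ in types $B$ and $C$, is the union of the segments $[q_j]$.
\end{itemize}
Let $S_1,\dots,S_t$ be all the segments of $\gamma_\lambda$ outside the core.

For a segment $S\not\subset\frac12\ZZ$, put $e(S)=0$. For $S\subset\frac12\ZZ$ with $|S|=\ell$, put
$$e(S):=\Big\lfloor\frac\ell2\Big\rfloor-\Big\lfloor\frac{|S\cap(-S)|}2\Big\rfloor+\sum_jd(S,[q_j])+\varepsilon(S).$$
Here $\varepsilon(S)=0$, except in two cases:
\begin{itemize}
\item $\varepsilon(S)=-1$ if $S\subset\ZZ$, $\ell$ is even, and the number of odd parts of $q$ smaller than $\ell$ is odd.
\item $\varepsilon(S)=1$ if $S\subset\frac12+\ZZ$, $\ell$ is odd, and the number of even parts of $q$ larger than $\ell$ is even (type $B$) or odd (types $C$ and $D$).
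\end{itemize}

\begin{prop}\label{prop:classical}
In type $A$, we have $\delta(\lambda)=\sum_{i<j}d(S_i,S_j)$. In types $B$, $C$ and $D$,
$$\delta(\lambda)=\sum_{i<j}\big(d(S_i,S_j)+d(S_i,-S_j)\big)+\sum_ie(S_i).$$
\end{prop}

\begin{proof}
Write $\gamma=\gamma_\lambda$. Let $L'\subset L$ be the Levi subgroup with one general linear factor for each $S_i$ and one classical factor for the core. Let $f$ be the Goldie rank polynomial of the maximal ideal of $U(\fl')$ at $\gamma$. Up to a scalar, it is the product of a Vandermonde determinant for each $S_i$ and a polynomial in the core coordinates.

By Proposition \ref{prop:additive}, $\delta_G(\gamma,f)$ is a sum over roots outside $L'$. We evaluate this sum in groups. For each group, we sum $f(s\gamma)/f(\gamma)$ over all its integral reflections $s$, and then subtract the number of reflections fixing $\gamma$.

\smallskip\noindent\emph{Step 1: two segments.} The sum of all transpositions acts on a Specht module by the sum of the contents of its diagram. For a diagram with columns of heights $h_1,h_2,\dots$, this is
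\begin{equation}\label{eq:content}
\sum_{i<j}\min(h_i,h_j)-\sum_i\binom{h_i}2.
\end{equation}
Suppose $S_i$ and $S_j$ are congruent. The product of their Vandermonde determinants generates the Specht module with columns $|S_i|$ and $|S_j|$. Transpositions within one segment act on it by $-1$. So the transpositions between the two segments contribute $\min(|S_i|,|S_j|)$. Exactly $|S_i\cap S_j|$ of them fix $\gamma$. This gives $d(S_i,S_j)$.

In the same way, the roots which add a coordinate of $S_i$ to a coordinate of $S_j$ give $d(S_i,-S_j)$.

\smallskip\noindent\emph{Step 2: the core.} The remaining roots involve one segment $S$ and possibly the core. They can be integral only if $S\subset\frac12\ZZ$. Fix such an $S$, and let $\ell=|S|$.

Only the core coordinates congruent to $S$ matter. Let $u_1\geq u_2\geq\cdots$ be the corresponding parts of $q$. They are odd if $S\subset\ZZ$ and even otherwise. The integral Weyl group on these coordinates and $S$ is of type $B$ if $\fg$ has type $B$, or if $\fg$ has type $C$ and $S\subset\ZZ$. Put $\iota=1$ in these cases. Otherwise it is of type $D$, and we put $\iota=0$. If $S\subset\ZZ$, the number of the $u_j$ is congruent to $\iota$ modulo $2$.

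Recall the lowest-degree model of the representation of $W(B_n)$ labelled by a bipartition $(\xi,\eta)$ \cite[Sec 11.4]{Ca}. It is generated by a product over columns. A column of $\xi$ contributes $\prod_{i<j}(z_i^2-z_j^2)$, and a column of $\eta$ contributes $\prod_iz_i\prod_{i<j}(z_i^2-z_j^2)$. The sum of the reflections of type $D$ acts by twice the total content of $\xi$ and $\eta$. The sum of the sign changes acts by $|\xi|-|\eta|$.

By Laplace expansion along the even and odd powers, multiplying by a Vandermonde determinant in $k$ new variables adds a column $\lceil k/2\rceil$ to $\xi$ and a column $\lfloor k/2\rfloor$ to $\eta$.

Apply this to the product of the singular roots of the core, which generates $j(\sgn)$. A positive coordinate of multiplicity $k$ gives columns $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$. The zero coordinates give one more column, in $\eta$ if $\iota=1$ and in $\xi$ if $\iota=0$. Tensoring with $\sgn$ transposes both diagrams, and also swaps them if $\iota=1$. In classical types the result is special.

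By (P2), the core factor of $f$ therefore lies in the model of the following bipartition:
\begin{itemize}
\item $\xi$ has the columns $\lceil u_j/2\rceil$ with $j\not\equiv\iota\pmod 2$;
\item $\eta$ has the columns $\lfloor u_j/2\rfloor$ with $j\equiv\iota\pmod 2$.
\end{itemize}
If $\iota=0$, then $\eta\subset\xi$, so this model, rather than that of $(\eta,\xi)$, has the lowest degree for the group of type $D$.

\smallskip\noindent\emph{Step 3: one segment and the core.} Multiply by the Vandermonde determinant of $S$, and use \eqref{eq:content}. Subtract the contribution of the core and the contribution $-\binom\ell2$ of the transpositions within $S$. Note that
$$\binom\ell2-2\binom{\lceil\ell/2\rceil}2-2\binom{\lfloor\ell/2\rfloor}2=\Big\lfloor\frac\ell2\Big\rfloor.$$
Put $v_j=\min(\ell,u_j)$, and let $\bar k\in\{0,1\}$ denote the parity of $k$. The remaining reflections contribute
$$\Big\lfloor\frac\ell2\Big\rfloor+\iota\bar\ell+\sum_{j\not\equiv\iota}2\Big\lceil\frac{v_j}2\Big\rceil+\sum_{j\equiv\iota}2\Big\lfloor\frac{v_j}2\Big\rfloor=\Big\lfloor\frac\ell2\Big\rfloor+\sum_jv_j+\varepsilon',$$
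where $\varepsilon'=\iota\bar\ell-\sum_j(-1)^{j+\iota}\,\bar v_j$. The number of these reflections fixing $\gamma$ is
$$\Big\lfloor\frac{|S\cap(-S)|}2\Big\rfloor+\sum_j|S\cap[u_j]|.$$
If $S\subset\ZZ$ and $\iota=1$, the extra zero in (b) accounts here for the sign change.

It remains to check that $\varepsilon'=\varepsilon(S)$.
\begin{itemize}
\item If $S\subset\ZZ$ and $\ell$ is odd, all $v_j$ are odd, and $\varepsilon'=\iota-\iota=0$.
\item If $S\subset\ZZ$ and $\ell$ is even, exactly the last $k$ of the $v_j$ are odd, where $k=\#\{j\mid u_j<\ell\}$. So $\varepsilon'=-\bar k$.
\item If $S\subset\frac12+\ZZ$ and $\ell$ is even, all $v_j$ are even, and $\varepsilon'=0$.
\item If $S\subset\frac12+\ZZ$ and $\ell$ is odd, exactly the first $k$ of the $v_j$ are odd, where $k=\#\{j\mid u_j>\ell\}$. So $\varepsilon'=\overline{k+\iota}$.
\end{itemize}
Thus this group of roots contributes $e(S)$.

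\smallskip\noindent\emph{Step 4: comparison with $p$.} We have shown that $\delta_G(\gamma,f)$ is given by the stated formula. The groups of roots lying in $L$ contribute zero. Indeed, segments in one factor of type (a) are incongruent. The segments $[k]+\frac14$ are not contained in $\frac12\ZZ$, and two segments $[k]\pm\frac14$, $[k']\pm\frac14$ are nested whenever they are congruent.

Hence $\delta_L(\gamma,f)=0$. By Proposition \ref{prop:defect}, $f$ and $p$ generate the same representation of $W_{L,\gamma}$. By \eqref{eq:defect}, $\delta_G(\gamma,f)=\delta_G(\gamma,p)=\delta(\lambda)$.
\end{proof}

\begin{example}
In type $A$, suppose $M$ merges two factors $\mathfrak{gl}(nk)$ and $\mathfrak{gl}(nk')$ on which $\gamma_0=\rho/n$. After scaling by $n$, the two blocks become the segments $nx+[nk]$ and $[nk']$. If these are congruent, then $\delta_M$ vanishes exactly when they are nested. Therefore
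$$\Sigma_M=\pm\Big(\frac{|k-k'|}2+\frac1n\ZZ_{>0}\Big).$$
\end{example}

\section{Exceptional groups}\label{sec:exceptional}

In exceptional types, $r_M(x)$ can be computed from \eqref{eq:rsum}, or from \eqref{eq:r} and the standard tables of $j$-induction and $a$-invariants. We do not tabulate every case. In the examples below $M=G$, and we drop it from the notation.

\begin{example}\label{ex:G2}
Let $G=G_2$, let $L$ have a single positive root $\theta$, and let $\tO_L=\{0\}$. Then $\gamma_0=\theta/2$ and $p=\theta^\vee$, so that
$$p(s_\beta\gamma_\lambda)=1-\langle\gamma_\lambda,\beta^\vee\rangle\langle\beta,\theta^\vee\rangle.$$
The roots with $k_\beta>0$ form three $W_L$-orbits. The table lists the values of $\gamma_\lambda$ on each orbit, and the contribution of that orbit to \eqref{eq:rsum} when the values are integers.
$$\begin{array}{|c|c|c|c|}\hline
\theta&\text{values}&\text{contributions}&\Sigma\\\hline
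\text{short}&x\pm\frac12;\ 2x;\ 3x\pm\frac12&-1;\ 1;\ 1&\pm\big(\{\frac56,1,\frac76,\frac32\}+\ZZ_{\geq0}\big)\\[2pt]\hline
\text{long}&x\pm\frac32;\ x\pm\frac12;\ 2x&-1;\ 1;\ 1&\pm\big(\{1,\frac52\}+\ZZ_{\geq0}\big)\\[2pt]\hline
\end{array}$$
In both cases $r(x)=1$ whenever $R(x)\neq\emptyset$, which gives the last column. For $\theta$ short and $x=\frac12$, the sum in Theorem \ref{thm:introA} is $-2+1+2-1=0$.
\end{example}

\begin{example}
Let $\OO=A_5+A_1$ in $E_7$. By \cite{MBM}, $L$ has type $E_6$, $\OO_L=2A_2+A_1$, and $\gamma_0=\rho(\fl)/3$. This weight is regular, with integral root system $3A_2$ in $L$. So $p$ generates $\sgn$.

The $27$ roots with $k_\beta=1$ decompose under a principal $\mathfrak{sl}(2)$ into pieces of dimensions $17$, $9$, $1$. Hence $R(x)\neq\emptyset$ exactly for $x\in\frac13\ZZ$. For such $x$ we have $|R(x)|=9$, and the integral root system is $A_5+A_2$. By \eqref{eq:content}, $r(x)=3$. On the other hand, $m(x)=3$ only for $x=0$. Therefore
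$$\Sigma=\tfrac13\ZZ\setminus\{0\}.$$
\end{example}

\begin{example}
Let $\OO=E_6(a_3)+A_1$ in $E_8$. By \cite{MBM}, $L$ has type $E_7$, $\OO_L=2A_2+A_1$, and $\gamma_0=\rho(\fl)/3$. This weight is regular, with integral root system $A_5+A_2$ in $L$.

There is one root with $k_\beta=2$, on which $\gamma_0$ vanishes. The $56$ roots with $k_\beta=1$ decompose under a principal $\mathfrak{sl}(2)$ into pieces of dimensions $28$, $18$, $10$. The cosets with $R(x)\neq\emptyset$ are as follows.
$$\begin{array}{|c|c|c|c|c|}\hline
x\bmod\ZZ&|R(x)|&\text{integral roots}&r(x)&m(x)=r(x)\text{ for}\\\hline
0&1&A_5+A_2+A_1&1&x=0\\\hline
\pm\frac16&18&A_8&3&|x|\leq\frac76\\[2pt]\hline
\frac12&21&E_6+A_2&3&|x|\leq\frac32\\[2pt]\hline
\end{array}$$
In the last row we use $j_{A_5}^{E_6}(\sgn)\otimes\sgn=\phi_{30,3}$, whose $a$-invariant is $3$ \cite[Chp 13]{Ca}. Therefore
$$\Sigma=\pm\big(\{1,\tfrac{11}6,\tfrac{13}6,\tfrac52\}+\ZZ_{\geq0}\big),\qquad\cP=\{|x|<1\}.$$
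\end{example}

\section{Unitarity}\label{sec:unitary}

Davis and Mason-Brown proved that every irreducible Harish-Chandra bimodule annihilated on both sides by a unipotent ideal is unitary \cite{DMB}. The usual deformation argument extends this across $\cP$.

\begin{cor}
Let $\tO=\OO$ and let $\lambda$ lie in the closure of $\cP$. Suppose that some $w\in W$ satisfies $w\gamma_0=-\gamma_0$ and $w\lambda=-\lambda$. Then the spherical bimodule $U(\fg)/I_{\max}(\gamma_\lambda)$ is unitary.
\end{cor}

\begin{proof}
For $0\leq t<1$, the ideal $I_{t\lambda}(\OO)$ is maximal by Corollary \ref{cor:polytope}. The algebra $\cA_{t\lambda}$ has multiplicity one along $\overline\OO$, so the cokernel of $U(\fg)\to\cA_{t\lambda}$ has smaller associated variety. Its annihilator then strictly contains $I_{t\lambda}(\OO)$, so the cokernel is zero. Thus
$$U(\fg)/I_{t\lambda}(\OO)\simeq\CC[\OO]$$
as a $G$-representation, independently of $t\in[0,1)$.

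Let $c$ be the conjugate-linear automorphism of $U(\fg)$ defined by a compact real form. Let $T_t$ be the $G$-equivariant projection of $U(\fg)$ onto its center, followed by the infinitesimal character $\gamma_{t\lambda}$. Since $w\gamma_{t\lambda}=-\gamma_{t\lambda}$, the formula
$$\langle u,v\rangle_t=T_t(u\,c(v))$$
defines an invariant Hermitian form. Its radical is $I_{\max}(\gamma_{t\lambda})$.

Restrict the form to Kostant's space of harmonic elements, which surjects onto every central quotient of $U(\fg)$. On each finite-dimensional isotypic component, the form depends continuously on $t$ and has constant rank for $t\in[0,1)$. It is positive semidefinite at $t=0$ by \cite{DMB}. Hence it is positive semidefinite for all $t\in[0,1)$, and by continuity for $t=1$.
\end{proof}

\begin{thebibliography}{LMBM}
\bibitem[Ba]{Ba} D. Barbasch, \emph{The unitary dual for complex classical Lie groups}, Invent. Math. 96 (1989).
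\bibitem[BV83]{BV83} D. Barbasch and D. Vogan, \emph{Primitive ideals and orbital integrals in complex classical groups}, Math. Ann. 259 (1982); \emph{Primitive ideals and orbital integrals in complex exceptional groups}, J. Algebra 80 (1983).
\bibitem[BV85]{BV85} D. Barbasch and D. Vogan, \emph{Unipotent representations of complex semisimple groups}, Ann. of Math. 121 (1985).
\bibitem[BK]{BK} W. Borho and H. Kraft, \emph{\"Uber die Gelfand-Kirillov-Dimension}, Math. Ann. 220 (1976).
\bibitem[Ca]{Ca} R. Carter, \emph{Finite groups of Lie type}, Wiley, 1993.
\bibitem[DMB]{DMB} D. Davis and L. Mason-Brown, \emph{Hodge theory, intertwining functors, and the Orbit Method for real reductive groups}, arXiv:2503.14794.
\bibitem[GP]{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.
\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren}, Math. Ann. 226 (1977).
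\bibitem[Jo]{Jo} A. Joseph, \emph{Goldie rank in the enveloping algebra of a semisimple Lie algebra, I, II}, J. Algebra 65 (1980).
\bibitem[Lo]{Lo} I. Losev, \emph{Deformations of symplectic singularities and orbit method for semisimple Lie algebras}, Selecta Math. 28 (2022).
\bibitem[LMBM]{LMBM} I. Losev, L. Mason-Brown and D. Matvieievskyi, \emph{Unipotent ideals and Harish-Chandra bimodules}, arXiv:2108.03453.
\bibitem[Lu84]{Lu84} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Studies 107, 1984.
\bibitem[Lu03]{Lu03} G. Lusztig, \emph{Hecke algebras with unequal parameters}, CRM Monograph Series 18, 2003.
\bibitem[MY]{MY} J.-J. Ma and S. Yu, \emph{Weak unipotence and Langlands duality}, arXiv:2510.13523.
\bibitem[MBM]{MBM} L. Mason-Brown and D. Matvieievskyi, \emph{Unipotent ideals for spin and exceptional groups}, J. Algebra 615 (2023).
\bibitem[SV]{SV} B. Speh and D. Vogan, \emph{Reducibility of generalized principal series representations}, Acta Math. 145 (1980).
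\bibitem[Vo]{Vo} D. Vogan, \emph{Unitary representations of reductive Lie groups}, Ann. of Math. Studies 118, 1987.
\end{thebibliography}

\end{document}
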